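# Sharp Poincaré and Log-Sobolev Constants for Local Log-Polyak–Łojasiewicz Measures in the Low-temperature Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_\epsilon\propto\exp(-V/\epsilon)$, where $V$ satisfies a Polyak–Łojasiewicz (PŁ) inequality near a compact connected set $S$ of minimizers. Gong, He and Shen bounded the Poincaré constant of $\mu_\epsilon$ from below by a small multiple of the Laplace–Beltrami eigenvalue of $S$, assuming that all other critical points are nondegenerate maxima. We find the exact limits of both the Poincaré and the log-Sobolev constant, for potentials that are only $C^2$. If the other critical points are strict saddles, possibly non-isolated, the Poincaré constant converges to that of a Hessian-weighted measure on $S$. The log-Sobolev constant converges with no assumption on the other critical points. Its limit is the smaller of the log-Sobolev constant on $S$ and an explicit ratio of negative curvature to height at those points. The accompanying lower bounds have an error term of optimal order. We also show that the absence of spurious local minima does not give a temperature-independent Poincaré constant, even for polynomials.

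**Keywords:** Poincaré inequality, log-Sobolev inequality, non-isolated minima

## 1 Introduction

Let $V\in C^2(\mathbb R^d)$ with $\min V=0$. The Langevin dynamics at temperature $\epsilon$ and its equilibrium are
$$\mathrm dX_t=-\nabla V(X_t)\,\mathrm dt+\sqrt{2\epsilon}\,\mathrm dW_t,\qquad \mu_\epsilon=Z_\epsilon^{-1}e^{-V/\epsilon}\,\mathrm dx. \tag{1}$$
Write $\rho_\epsilon$ and $\alpha_\epsilon$ for the constants of $\mu_\epsilon$ in the Poincaré inequality (PI) and the log-Sobolev inequality (LSI). Along (1), the $\chi^2$-divergence decays like $e^{-2\epsilon\rho_\epsilon t}$ and the relative entropy like $e^{-2\epsilon\alpha_\epsilon t}$. Three regimes are known as $\epsilon\to0$.

- (One minimizer.) Under a global PŁ inequality both constants have order $1/\epsilon$, with known prefactors (Chewi and Stromme, 2024).
- (A manifold of minimizers.) For a class of locally PŁ potentials, $\rho_\epsilon=\Omega(1)$ (Gong, He and Shen, 2025).
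- (Separated minima.) Both constants are exponentially small, and for Morse potentials they obey Eyring–Kramers laws (Menz and Schlichting, 2014).

We give sharp asymptotics in the middle regime. Appendix A reviews further work.

**Local log-PŁ measures.** We use the following assumptions.

**Assumption 1.** The set $S=\{V=0\}$ is connected, and $|\nabla V|^2\ge\nu V$ on a neighborhood of $S$, for some $\nu>0$.

**Assumption 2.** There are $R_0,g_0,L>0$ such that $|\nabla V|\ge g_0$ and $\Delta V\le L|\nabla V|^2$ for $|x|\ge R_0$.

**Assumption 3** (used only for the LSI). Outside a ball, $|\nabla V|^2\ge \nu V$.

Gong, He and Shen (2025) work under stronger hypotheses than Assumptions 1 and 2. They also require $V\in C^3$ near $S$, a linearly growing gradient, and $\nabla^2V\prec0$ at every critical point outside $S$. Their main theorem is
$$\rho_\epsilon\ge C_P\,\lambda_1(S)\quad\text{for small }\epsilon,\tag{2}$$
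where $\lambda_1(S)$ is the first nonzero Laplace–Beltrami eigenvalue and $C_P<1/4$. For their example $V=|x|^3/3-|x|^2/2+1/6$, their formula gives $C_P\le e^{-4d}$. Moreover, excluding saddles forces $S$ to be a point or a hypersurface (Remark 1).

**Our result.** Let $\Sigma$ be the set of critical points outside $S$. For a symmetric matrix, let $\det'$ be the product of the nonzero eigenvalues, and let $\operatorname{Tr}^-$ be the sum of the absolute values of the negative ones. Let $\rho_0,\alpha_0$ be the PI and LSI constants of the probability measure
$$\mu_0\propto\big({\det}'\,\nabla^2V\big)^{-1/2}\,\mathrm{d\,vol}_S\qquad\text{on }S.\tag{3}$$

**Theorem 1 (informal).** *Under Assumptions 1–3,*
$$\lim_{\epsilon\to0}\alpha_\epsilon=\min\Big\{\alpha_0,\ \min_{z\in\Sigma}\frac{2\operatorname{Tr}^-\nabla^2V(z)}{V(z)}\Big\}.$$
*Suppose Assumptions 1 and 2 hold, $S$ is not a point, and $\nabla^2V$ has a negative eigenvalue at every point of $\Sigma$. Then $\rho_\epsilon\to\rho_0$. If also $V\in C^3$ near $S$, then $\rho_\epsilon\ge\rho_0-C\sqrt\epsilon$.*

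In the example above, both limits equal $d-1$. The LSI matters for cold starts. A fixed bounded, compactly supported initial density has relative entropy $O(1/\epsilon)$, but its $\chi^2$-divergence can be $e^{\Theta(1/\epsilon)}$. Thus (2) gives a mixing time $O(\epsilon^{-2})$, whereas a positive limit of $\alpha_\epsilon$ gives $O(\epsilon^{-1}\log(1/\epsilon))$.

**Our proof strategy.** There are two steps.

1. We split a test function into its average along fibers transverse to $S$, a fluctuation within the fibers, and a part supported away from $S$. The fluctuation is negligible. The other two parts draw on the Dirichlet energy of disjoint regions, so each constant is asymptotically the minimum of a constant on $S$ and an exterior Dirichlet eigenvalue.
2. We compute the exterior eigenvalues by a Hardy inequality with a matrix weight adapted to the negative directions of the Hessian.

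**Summary of contributions.**

- We replace (2) by the exact limit and an error term of optimal order, allowing arbitrary strict saddles.
- We find the limit of the LSI constant. It is positive if and only if every critical point outside $S$ is a strict saddle.
- We allow $S$ to be merely $C^1$ and the noise to be reversible and non-isotropic. Together with the LSI, this addresses the three directions for future work listed by Gong, He and Shen, the last one in the reversible case.
- We show by examples that the error term and the main hypotheses are sharp.

**Relation to the semiclassical literature.** For smooth Morse–Bott potentials, describing the low spectrum by an operator on $S$ is a classical idea (Bismut, 1986; Helffer and Sjöstrand, 1987). We do not claim the form of the limit $\rho_0$ as new in that setting. The log-Sobolev limit, the $C^2$ theory with its rate, and the treatment of arbitrary critical sets are new to our knowledge.

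## 2 Preliminaries and Assumptions

### 2.1 Poincaré and log-Sobolev inequalities

Fix a continuous field $A$ of symmetric matrices with $a^{-1}I\preceq A\preceq aI$. Put $|\xi|_A^2=\xi\cdot A\xi$ and
$$\mathcal D(f)=\int|\nabla f|_A^2\,\mathrm d\mu_\epsilon .$$
The case $A=I$ is (1). A smooth $A$ corresponds to $\mathrm dX=(-A\nabla V+\epsilon\operatorname{div}A)\,\mathrm dt+\sqrt{2\epsilon A}\,\mathrm dW$.

**Definition 1.** $\rho_\epsilon$ and $\alpha_\epsilon$ are the largest constants such that
$$\rho_\epsilon\operatorname{Var}_{\mu_\epsilon}(f)\le\mathcal D(f),\qquad \alpha_\epsilon\operatorname{Ent}_{\mu_\epsilon}(f^2)\le2\mathcal D(f)$$
for all *test functions*, meaning $C^1$ functions that are constant outside a compact set.

By density, these inequalities extend to $H^1(\mu_\epsilon)$. Also $\alpha_\epsilon\le\rho_\epsilon$. For the LSI it suffices to consider $f>0$, by passing to $\sqrt{f^2+t}$ and letting $t\downarrow 0$.

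### 2.2 Standard tools

**(T1)** A probability density $e^{-U}$ on a convex domain with $\nabla^2U\succeq\lambda I$ satisfies the PI and LSI with constant $\lambda$, for $A=I$ (Bakry, Gentil and Ledoux, 2014).

**(T2)** For a probability measure $P$, $\int gf^2\,\mathrm dP\le\operatorname{Ent}_P(f^2)+\int f^2\,\mathrm dP\cdot\log\int e^g\,\mathrm dP$.

**(T3)** If $D$ is $\mathbb R^d$ or a bounded $C^1$ domain, then $\int_D|q|^{2+4/d}\le C\|q\|_{H^1(D)}^2\|q\|_{L^2(D)}^{4/d}$ (Nirenberg, 1959).

**(T4)** Let $S$ be a compact $C^1$ submanifold and $\varphi\in C^1(S)$. Let $\xi:S\to\mathbb R^d$ be continuous with $\xi\cdot v=\mathrm d\varphi(v)$ for tangent vectors $v$. Then some $f\in C_c^1(\mathbb R^d)$ has $f=\varphi$ and $\nabla f=\xi$ on $S$ (Whitney, 1934).

### 2.3 The optimal set and the other critical points

Following $-\nabla V/|\nabla V|$ from $x$ shows that $V(x)\ge g_0(|x|-R_0)$. Hence $Z_\epsilon<\infty$ and $S$ is compact. The set $\Sigma$ is also compact, because Assumption 1 keeps it away from $S$.

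**Proposition 1** (Rebjock and Boumal, 2024, Theorem 2.16 and Corollary 2.17). *Under Assumption 1, $S$ is an embedded $C^1$ submanifold, and $H(s):=\nabla^2V(s)$ has kernel $T_sS$ for every $s\in S$.*

Here, as usual, submanifolds have no boundary. Let $k=\dim S$ and $m=d-k\ge1$. For $\varphi\in C^1(S)$ define
$$|\nabla_S\varphi|_A=\max\{\mathrm d\varphi(v):v\in T_sS,\ |v|_{A(s)^{-1}}\le1\},\qquad \mathcal D_0(\varphi)=\int_S|\nabla_S\varphi|_A^2\,\mathrm d\mu_0 .$$
Let $\rho_0,\alpha_0$ be the constants of Definition 1 for $(\mu_0,\mathcal D_0)$. If $k=0$, both equal $+\infty$. If $k\ge1$, then $0<\alpha_0\le\rho_0<\infty$. Indeed, $S$ is compact and connected, and its continuous metric and density are comparable to smooth ones in a compatible smooth structure.

For the other critical points, with $\min\emptyset=+\infty$, put
$$\tau=\operatorname{Tr}^-\big(A^{1/2}\nabla^2V A^{1/2}\big),\qquad \tau_*=\min_\Sigma\tau,\qquad\alpha_*=\min_\Sigma\frac{2\tau}{V}.$$
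Both $\tau_*$ and $\alpha_*$ are positive exactly when every point of $\Sigma$ is a *strict saddle*, that is, when the Hessian there has a negative eigenvalue.

### 2.4 Conventions

Let $\omega$ be a concave nondecreasing modulus of continuity for $\nabla^2V$ and $A$ near $S$, with $\omega(t)\ge t$ for $t\le1$. Set
$$\delta=\omega(\sqrt\epsilon),\qquad\text{so that}\quad \delta\ge\sqrt\epsilon\quad\text{and}\quad\omega(t)\le\delta\,(1+t/\sqrt\epsilon).\tag{4}$$
Assumptions 1 and 2 are in force from now on, and $\epsilon$ is sufficiently small. Constants $c,C>0$ do not depend on $\epsilon$ or on the test function. We write $\mu$ for $\mu_\epsilon$ and for its density.

## 3 Step 1: Reduction to an Exterior Eigenvalue Problem

The proofs for this section are in Appendix B.

### 3.1 The measure near the optimal set

Since $S$ is only $C^1$, its normal spaces need not give a tubular neighborhood. We use tilted fibers instead. The tilt cancels exactly between the Jacobian and the Gaussian integral.

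**Lemma 1.** *There are $r\in(0,1)$ and a $C^1$ family of $m$-dimensional subspaces $F_s$ such that $(s,y)\mapsto s+y$ is a $C^1$ diffeomorphism from $\{s\in S,\ y\in F_s,\ |y|<r\}$ onto a bounded $C^1$ domain $T$ disjoint from $\Sigma$. Let $K_s(\mathrm dy)\propto e^{-V(s+y)/\epsilon}\mathrm dy$ be the probability measure on the fiber over $s$. Then:*

1. *$K_s$ satisfies the PI and LSI with constant $c/\epsilon$, and $\int\omega(|y|)^2\,\mathrm dK_s\le C\delta^2$.*
2. *On $T$ we have $\mathrm d\mu=j(s,y)\,K_s(\mathrm dy)\,\mu_0(\mathrm ds)$, where $C^{-1}\le j\le C$ and $\int(j-1)^2\,\mathrm dK_s\le C\delta^2$.*
3. *$\epsilon^d\le Z_\epsilon\le1$, and for fixed $h>0$ both $\mu(V>h)$ and $K_s(V>h)$ are $O(e^{-c/\epsilon})$.*

*In particular $\mu_\epsilon\to\mu_0$ weakly.*

Fix $h>0$ with $\{V\le3h\}\subset T$, and let $\Omega=\{V>h\}$. The exterior eigenvalues are
$$\Lambda_\epsilon=\inf_{u\in C^1_c(\Omega)}\frac{\mathcal D(u)}{\int u^2\,\mathrm d\mu},\qquad \Gamma_\epsilon=\inf_{u\in C_c^1(\Omega)}\frac{2\epsilon\,\mathcal D(u)}{\int Vu^2\,\mathrm d\mu}.\tag{5}$$
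By truncation, the corresponding inequalities hold for all test functions supported in $\Omega$.

### 3.2 Decomposition of a test function

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,2h]$ and to $1$ on $[3h,\infty)$. For a test function $f$, define
$$\varphi(s)=\int f(s+y)\,K_s(\mathrm dy),\qquad\bar\varphi=\int\varphi\,\mathrm d\mu_0,$$
$$w(s+y)=f(s+y)-\varphi(s),\qquad u=\chi(V)(f-\bar\varphi).$$
Thus $f=\varphi+w$ on $T$, and $f=\bar\varphi+u$ off $T$. Write $\mathcal D=\mathcal D(f)=\mathcal D_{\rm in}+\mathcal D_{\rm out}$ for the energy of $f$ on $\{V\le h\}$ and on $\Omega$.

**Lemma 2.** *We have $\varphi\in C^1(S)$, and*
$$\mathcal D_0(\varphi)\le\mathcal D_{\rm in}+C\delta\mathcal D,\tag{6}$$
$$\int_T(1+V/\epsilon)\,w^2\,\mathrm d\mu\le C\epsilon\mathcal D,\qquad\int_T|\nabla w|^2\,\mathrm d\mu\le C\mathcal D,\tag{7}$$
$$\mathcal D(u)\le\mathcal D_{\rm out}+C\epsilon\mathcal D.\tag{8}$$

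The next lemma controls the entropy of $w$ and $u$.

**Lemma 3.** *Let $g\in C^1(\overline T)$ and $D=T$, or let $g$ be a test function and $D=\mathbb R^d$. If $\int_Dg^2\,\mathrm d\mu\le1$, then*
$$\int_Dg^2\log_+g^2\,\mathrm d\mu\le\int_Dg^2\Big(\frac V\epsilon+C\log\frac1\epsilon\Big)\mathrm d\mu+C\epsilon\int_D|\nabla g|^2\,\mathrm d\mu .$$

### 3.3 The reduction

The following result assumes nothing about $\Sigma$ and does not use Assumption 3.

**Theorem 2.** *If $k\ge1$, then*
$$(1-C\delta)\min\{\rho_0,\Lambda_\epsilon\}\le\rho_\epsilon\le(1+o(1))\min\{\rho_0,\Lambda_\epsilon\},$$
$$(1-C\delta)\min\{\alpha_0,\Gamma_\epsilon\}\le\alpha_\epsilon\le(1+o(1))\min\{\alpha_0,\Gamma_\epsilon\}.$$

## 4 Step 2: Asymptotics of the Exterior Eigenvalues

The usual Lyapunov function $e^{V/2\epsilon}$ sees only $\Delta V$ at a critical point, and $\Delta V$ may have the wrong sign at a saddle. We replace its logarithmic gradient by $M\nabla V/\epsilon$, where the matrix $M$ selects the negative directions. The proofs are in Appendix C.

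**Lemma 4.** *Let $W$ be continuous, with $W<\tau$ on $\Sigma$ and $W\le C|\nabla V|^2$ outside a ball. Then for small $\epsilon$,*
$$\int Wu^2\,\mathrm d\mu\le\epsilon\,\mathcal D(u)\qquad\text{for all }u\in C^1_c(\Omega).$$

Gaussians concentrated at a point of $\Sigma$ show that this bound is optimal.

**Proposition 2.** *We have $\epsilon\Lambda_\epsilon\to\tau_*$. Under Assumption 3, also $\Gamma_\epsilon\to\alpha_*$.*

## 5 Sharp Constants for Local Log-PŁ Measures

The two steps give our main theorem, proved in Appendix D.

**Theorem 3.** *Let $V\in C^2(\mathbb R^d)$ satisfy Assumptions 1 and 2.*

**(a)** *If $k\ge1$ and $\tau_*>0$, then $\rho_\epsilon\to\rho_0$, and $\rho_\epsilon\ge\rho_0-C\omega(\sqrt\epsilon)$ for small $\epsilon$.*

**(b)** *Under Assumption 3, for every $k\ge0$,*
$$\lim_{\epsilon\to0}\alpha_\epsilon=\min\{\alpha_0,\alpha_*\}.$$
*If $\alpha_0<\alpha_*$, then also $\alpha_\epsilon\ge\alpha_0-C\omega(\sqrt\epsilon)$ for small $\epsilon$.*

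**(c)** *If $S=\{s\}$, then $\epsilon\rho_\epsilon\to\min\{\lambda,\tau_*\}$, where $\lambda$ is the least eigenvalue of $A(s)^{1/2}H(s)A(s)^{1/2}$.*

Part (a) covers every potential allowed in (2), with $\omega(t)=Ct$. Part (c) answers a question of Chewi and Stromme (2024) on the limit of $\epsilon\rho_\epsilon$ for benign landscapes that are not globally PŁ.

Either term in (b) can be the smaller one. Take $A=I$, $d\ge2$ and $V=(1-|x|^2)^2(1+b|x|^2)$ with $0\le b<2$. Then $\mu_0$ is uniform on the unit sphere, so $\rho_0=\alpha_0=d-1$. The only other critical point is the origin. Hence
$$\rho_\epsilon\to d-1,\qquad\alpha_\epsilon\to\min\{d-1,\ 4d(2-b)\}.$$

One might hope that in (a) it suffices for every local minimum to be global. This is false, and the other features of the theorem are sharp as well (Appendix E).

**Proposition 3.** *Let $A=I$.*

1. *For each $\beta\in(0,1]$, some $C^{2,\beta}$ potential satisfies Assumptions 1–3, has $\rho_0=\alpha_0=1<\alpha_*$, and has $\alpha_\epsilon\le\rho_\epsilon\le1-c\,\epsilon^{\beta/2}$.*
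2. *For each $p>0$, some polynomial of degree six satisfies Assumptions 1–3, is minimized on a circle, has no other local minima, and has $\rho_\epsilon=O(\epsilon^p)$.*
3. *If $C^2$ regularity near $S$ is weakened to $C^{1,1}$, then $\rho_\epsilon\to0$ is possible even when $\tau_*>0$.*
4. *If $\nabla^2V$ is bounded and Assumption 3 fails, then $\alpha_\epsilon=0$ for all small $\epsilon$.*

**Remark 1** (saddles are necessary in higher codimension). Suppose $\Sigma$ consists of nondegenerate maxima, so that it is finite. The gradient flow then deformation retracts $\mathbb R^d\setminus\Sigma$ onto $\{V\le h\}$, which retracts onto $S$ along the fibers. So $S$ has homology only in degrees $0$ and $d-1$. Since $H_k(S;\mathbb Z_2)\ne0$, we get $k\in\{0,d-1\}$.

**Conclusion and future work.** At low temperature, the Poincaré constant of a strict-saddle landscape depends only on the weighted manifold $(S,\mu_0)$. The log-Sobolev constant also depends on the heights and curvatures of the saddles. We have not tracked how $C$ and the temperature threshold depend on $d$, and our rates concern only the lower bounds. Non-compact optimal sets and non-reversible noise are not covered.

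## References

- M. Assal, J.-F. Bony, L. Michel. Metastable diffusions with degenerate drifts. *Ann. Inst. Fourier* 75, 2025.
- D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.
- J.-M. Bismut. The Witten complex and the degenerate Morse inequalities. *J. Differential Geom.* 23, 1986.
- Á. Capel, M. Castrillón López, S. Iblisdir, A. Lucia, P. Páez Velasco, D. Pérez García. Rapid mixing for Gibbs measures in Riemannian manifolds. arXiv:2606.13453, 2026.
- A. Y. Chen, K. Sridharan. Optimization, isoperimetric inequalities, and sampling via Lyapunov potentials. arXiv:2410.02979, 2024.
- S. Chewi, A. J. Stromme. The ballistic limit of the log-Sobolev constant equals the Polyak–Łojasiewicz constant. arXiv:2411.11415, 2024.
- Y. Gong, N. He, Z. Shen. Poincaré inequality for local log-Polyak–Łojasiewicz measures: non-asymptotic analysis in low-temperature regime. arXiv:2501.00429, 2025.
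- N. Grunewald, F. Otto, C. Villani, M. Westdickenberg. A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit. *Ann. Inst. H. Poincaré Probab. Statist.* 45, 2009.
- B. Helffer, J. Sjöstrand. Puits multiples en mécanique semi-classique IV. *Comm. PDE* 10, 1985; and VI, *Ann. Inst. H. Poincaré Phys. Théor.* 46, 1987.
- C.-R. Hwang. Laplace's method revisited: weak convergence of probability measures. *Ann. Probab.* 8, 1980.
- J.-L. Journé, J.-M. Trépreau. Hypoellipticité sans sous-ellipticité: le cas des systèmes de $n$ champs de vecteurs complexes en $(n+1)$ variables. *Séminaire EDP, École polytechnique*, 2006.
- Y. Kinoshita, T. Suzuki. Improved convergence rate of stochastic gradient Langevin dynamics with variance reduction and its application to optimization. *NeurIPS*, 2022.
- T. Lelièvre. A general two-scale criteria for logarithmic Sobolev inequalities. *J. Funct. Anal.* 256, 2009.
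- M. B. Li, M. A. Erdogdu. Riemannian Langevin algorithm for solving semidefinite programs. *Bernoulli* 29, 2023.
- S. Masiha, Z. Shen, N. Kiyavash, N. He. Superquantile-Gibbs relaxation for minima-selection in bilevel optimization. arXiv:2505.05991, 2025.
- G. Menz, A. Schlichting. Poincaré and logarithmic Sobolev inequalities by decomposition of the energy landscape. *Ann. Probab.* 42, 2014.
- L. Nirenberg. On elliptic partial differential equations. *Ann. Scuola Norm. Sup. Pisa* 13, 1959.
- J. Piazza, H. Shen. Log-Sobolev inequality for 2D SU(N) lattice gauge theory at all couplings. arXiv:2610.35286, 2026.
- Q. Rebjock, N. Boumal. Fast convergence to non-isolated minima: four equivalent conditions for $C^2$ functions. *Math. Program.*, 2024; arXiv:2303.00096.
- H. Whitney. Analytic extensions of differentiable functions defined in closed sets. *Trans. AMS* 36, 1934.

## Appendix A. Related Work

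- **One minimizer.** With nondegenerate or strict saddles, the orders $\rho_\epsilon=\Omega(1/\epsilon)$ and $\alpha_\epsilon=\Omega(1)$ are known in several settings (Menz and Schlichting, 2014; Kinoshita and Suzuki, 2022; Li and Erdogdu, 2023). For smooth Morse potentials, Theorem 3(c) and the quantity $\operatorname{Tr}^-$ come from the harmonic approximation of the Witten Laplacian (Helffer and Sjöstrand, 1985).

- **Non-isolated minimizers.** The closest work is Gong, He and Shen (2025), from which we take the setting and the plan of reducing to a neighborhood of $S$. Chen and Sridharan (2024) obtain $\alpha_\epsilon=\Omega(\epsilon)$ from a local Poincaré inequality. Capel et al. (2026) treat compact manifolds on which the minimizers form one orbit of a symmetry group. Their bounds are polynomial in $1/\epsilon$ and in the dimension. None of these works identifies the limits. The measure (3) is due to Hwang (1980); see Masiha et al. (2025) for PŁ potentials. Assal, Bony and Michel (2025) study the exponentially small eigenvalues of smooth Morse–Bott potentials.

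- **Degenerate saddles.** Piazza and Shen (2026, Section 7) observe that a non-minimizing critical point with vanishing Hessian prevents a uniform LSI. This is an instance of $\alpha_*=0$. Proposition 3(2) adapts the polynomials that Journé and Trépreau (2006) used to separate hypoellipticity from subellipticity.

- **Technique.** Differentiating a fiber average and bounding the resulting covariance is the two-scale method of Grunewald et al. (2009) and Lelièvre (2009).

## Appendix B. Proofs of Results in Section 3

### B.1 Proof of Lemma 1

*The tube.* Let $N(s)$ be the orthogonal projection onto the range of $H(s)$, which is the normal space. Mollify $\nabla^2V$ and take the spectral projection onto the top $m$ eigenvalues. This gives a smooth field $Q$ of rank-$m$ orthogonal projections near $S$, with $\|Q(s)-N(s)\|\le1/2$. Put $F_s=\operatorname{ran}Q(s)$.

For $y\in F_s$ we have $|N(s)y|\ge|y|/2$. So $F_s$ is complementary to $T_sS$, and $H(s)\succeq2\kappa$ on $F_s$ for some $\kappa>0$.

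For $s$ near $s_0$, the map $U(s)=Q(s)\big(Q(s_0)Q(s)|_{F_{s_0}}\big)^{-1/2}$ is an isometry $F_{s_0}\to F_s$. It is $C^1$ in $s$, and $U(s_0)$ is the identity. In the chart $(s,y)\mapsto s+U(s)y$, the differential at $(s_0,y)$ is
$$(v,y')\mapsto b_v(y)+y',\qquad b_v(y)=v+(\partial_vU)y,\qquad\|\partial_vU\|\le C|v|.\tag{9}$$
It is invertible at $y=0$, and $(s,y)\mapsto s+y$ is injective on the compact zero section. So for small $r$ this map is a diffeomorphism on a neighborhood of $\{|y|\le r\}$.

By (9), its Jacobian with respect to $\mathrm{d\,vol}_S\,\mathrm dy$ is $J(s,y)=J_0(s)(1+O(|y|))$, where $J_0(s)=|\det(N(s)|_{F_s})|$. Since $H=NHN$, the quadratic form $H(s)$ restricted to $F_s$ has determinant $J_0(s)^2\det'H(s)$.

Shrink $r$ so that $T\cap\Sigma=\emptyset$, $J/J_0\in[\frac12,2]$, and $\nabla^2V(s+y)\succeq\kappa$ on $F_s$. Then (T1) gives the PI and LSI for $K_s$.

*Laplace estimate.* Both $V(s+y)$ and $\frac12y\cdot H(s)y$ are at least $\kappa|y|^2/2$, and they differ by at most $\omega(|y|)|y|^2$. Using (4) and $|e^{-p}-e^{-p'}|\le|p-p'|e^{-\min(p,p')}$, we get
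$$\zeta_\epsilon(s):=\int_{|y|<r}e^{-V(s+y)/\epsilon}\,\mathrm dy=\frac{(2\pi\epsilon)^{m/2}\,(1+O(\delta))}{J_0(s)\sqrt{\det'H(s)}}.\tag{10}$$
Hence $K_s(\mathrm dy)\le C\epsilon^{-m/2}e^{-\kappa|y|^2/2\epsilon}\,\mathrm dy$. With (4), this gives the moment and tail bounds for $K_s$.

For $\epsilon\le1$ we have $\int_{V>h}e^{-V/\epsilon}\le e^{h-h/\epsilon}Z_1$, and $V$ is bounded away from zero off $T$. Therefore
$$Z_\epsilon=(2\pi\epsilon)^{m/2}(1+O(\delta))\int_S({\det}'H)^{-1/2}\,\mathrm{d\,vol}_S .$$
This proves item 3. The factor $J_0$ in (10) cancels the one in $J$, so $j=(1+O(\delta))J/J_0=1+O(\delta+|y|)$. This proves item 2. ∎

### B.2 Proof of Lemma 2

*Proof of (6).* In the chart of (9), $\varphi$ is a ratio of integrals over a fixed ball, so it is $C^1$. For $v\in T_sS$ with $|v|_{A(s)^{-1}}\le1$, differentiation gives
$$\mathrm d\varphi(v)=\int\nabla f\cdot b_v\,\mathrm dK_s-\frac1\epsilon\operatorname{Cov}_{K_s}(f,\psi),\qquad\psi(y)=\nabla V(s+y)\cdot b_v(y).$$
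Since $H(s)v=0$ and $|\nabla V(s+y)|\le C|y|$, we have $|\nabla_y\psi|\le C\omega(|y|)$. Also $|b_v(y)|_{A(s+y)^{-1}}\le1+C\omega(|y|)$.

Let $e(s)^2=\int|\nabla f|_A^2\,j\,\mathrm dK_s$, and let $e_{\rm in}(s)^2$ be the same integral over $\{V\le h\}$. The PI for $K_s$, applied to both $f$ and $\psi$, gives $|\operatorname{Cov}_{K_s}(f,\psi)|\le C\epsilon\delta\,e(s)$. Hence
$$|\mathrm d\varphi(v)|\le\int_{V\le h}|\nabla f|_A\,\mathrm dK_s+\int|\nabla f|_A\big(1_{V>h}+C\omega(|y|)\big)\mathrm dK_s+C\delta e.$$
By Cauchy–Schwarz and Lemma 1, the first term is at most $e_{\rm in}(\int j^{-1}\mathrm dK_s)^{1/2}\le(1+C\delta)e_{\rm in}$, and the second is at most $C\delta e$. So $|\nabla_S\varphi|_A\le e_{\rm in}+C\delta e$. Square and integrate against $\mu_0$.

*Proof of (7).* Since $\int w\,\mathrm dK_s=0$, the PI on the fiber gives $\int w^2\,\mathrm dK_s\le C\epsilon\,e^2$. By (10), $\int e^{V/2\epsilon}\mathrm dK_s=\zeta_{2\epsilon}(s)/\zeta_\epsilon(s)\le C$. So (T2) and the LSI on the fiber give $\int(V/\epsilon)w^2\,\mathrm dK_s\le C\epsilon\,e^2$. Integrating proves the first bound. The second follows from (6) and $|\nabla w|\le|\nabla f|+C|\nabla_S\varphi|_A$.

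*Proof of (8).* Let $E=\{2h\le V\le3h\}\subset T$. By (7), $\int_Ew^2\,\mathrm d\mu\le C\epsilon^2\mathcal D$. By Lemma 1 and (6),
$$\int_E(\varphi-\bar\varphi)^2\,\mathrm d\mu\le Ce^{-c/\epsilon}\operatorname{Var}_{\mu_0}(\varphi)\le C\epsilon^2\mathcal D.$$
Since $|\nabla u|_A\le1_\Omega|\nabla f|_A+C1_E|f-\bar\varphi|$, we get $\mathcal D(u)^{1/2}\le\mathcal D_{\rm out}^{1/2}+C\epsilon\mathcal D^{1/2}$. ∎

### B.3 Proof of Lemma 3

If $D=\mathbb R^d$, truncation and Fatou's lemma let us assume that $g$ has compact support. Put $q=g\sqrt\mu$. We claim that
$$\|q\|_{H^1(D)}^2\le C\int_D|\nabla g|^2\,\mathrm d\mu+C\epsilon^{-2}\int_Dg^2\,\mathrm d\mu .$$
On $T$ this holds because $\nabla V$ is bounded. On $\mathbb R^d$, integration by parts gives
$$\int|\nabla q|^2=\int|\nabla g|^2\,\mathrm d\mu+\int g^2\Big(\frac{\Delta V}{2\epsilon}-\frac{|\nabla V|^2}{4\epsilon^2}\Big)\mathrm d\mu,$$
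and the bracket is at most $C/\epsilon$ by Assumption 2.

Now $g^2=q^2Z_\epsilon e^{V/\epsilon}$ with $Z_\epsilon\le1$, and $\log_+t\le\frac d2t^{2/d}$. Hence
$$\log_+g^2\le\frac V\epsilon+d\log\frac1\epsilon+\log_+(\epsilon^dq^2)\le\frac V\epsilon+d\log\frac1\epsilon+\frac d2\,\epsilon^2|q|^{4/d}.$$
Multiply by $q^2$, integrate, and apply (T3) with $\|q\|_{L^2(D)}\le1$. ∎

### B.4 Proof of Theorem 2

**Upper bounds.** Given $\varphi\in C^1(S)$, let $\xi(s)$ be the vector of least $A(s)$-norm that represents $\mathrm d\varphi$ on $T_sS$. It is continuous in $s$, and $|\xi|_A=|\nabla_S\varphi|_A$. Extend $\varphi$ by (T4). By weak convergence, the energy, variance and entropy of the extension converge to those of $\varphi$. So $\limsup\rho_\epsilon\le\rho_0$ and $\limsup\alpha_\epsilon\le\alpha_0$.

For $u\in C_c^1(\Omega)$ we have $\operatorname{Var}(u)\ge(1-\mu(\Omega))\int u^2\,\mathrm d\mu$. Next apply (T2) with $g=V/\epsilon-V$, for which $\int e^g\,\mathrm d\mu=Z_1/Z_\epsilon\le C\epsilon^{-d}$. Since $V>h$ on the support of $u$, this gives
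$$\operatorname{Ent}(u^2)\ge\Big(1-C\epsilon\log\frac1\epsilon\Big)\int\frac V\epsilon u^2\,\mathrm d\mu .$$
Hence, for every $k\ge0$,
$$\rho_\epsilon\le(1+o(1))\Lambda_\epsilon,\qquad\alpha_\epsilon\le(1+o(1))\Gamma_\epsilon.\tag{11}$$

**Lower bound for $\rho_\epsilon$.** We may assume $\Lambda_\epsilon>0$. By (5) and (8),
$$\operatorname{Var}(f)\le\int_T(f-\bar\varphi)^2\,\mathrm d\mu+\Lambda_\epsilon^{-1}(\mathcal D_{\rm out}+C\epsilon\mathcal D).\tag{12}$$
Write $f-\bar\varphi=w+(\varphi-\bar\varphi)$ on $T$. Lemma 1 and (7) give
$$\Big(\int_T(f-\bar\varphi)^2\,\mathrm d\mu\Big)^{1/2}\le C\sqrt{\epsilon\mathcal D}+(1+C\delta)\sqrt{\mathcal D_0(\varphi)/\rho_0}.$$
By (6), the square of the right side is at most $\mathcal D_{\rm in}/\rho_0+C\delta\mathcal D$. So $\operatorname{Var}(f)\le(1+C\delta)\max\{\rho_0^{-1},\Lambda_\epsilon^{-1}\}\mathcal D$.

**Lower bound for $\alpha_\epsilon$.** We may assume $\Gamma_\epsilon>0$. Let $\Phi(t)=t^2\log t^2-t^2+1\ge0$, so that $\Phi'(t)=2t\log t^2$ and $\Phi''(t)=2\log t^2+4$. For $t>0$ and $t+p>0$,
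$$\Phi(t+p)\le\Phi(t)+\Phi'(t)p+Cp^2(1+\log_+t^2+\log_+p^2),\tag{13}$$
$$\Phi'(t)^2\le C\,\Phi(t)(1+\log_+t^2),\qquad\Phi(t)\le(t-1)^2\big(C+\log_+(t-1)^2\big),\tag{14}$$
$$p^2\log_+t^2\le p^2\big(\log(1/\epsilon)+\log_+p^2\big)+\epsilon\,\Phi(t).\tag{15}$$
Inequality (13) is Taylor's formula. Both parts of (14) follow by comparing the two sides at $t=0$, $t=1$ and $t=\infty$. Inequality (15) is trivial when $t^2\le1/\epsilon$. Otherwise it follows from $p^2\log(\epsilon t^2/p^2)\le\epsilon t^2\le\epsilon\Phi(t)$.

Let $f>0$, so that $\varphi>0$. Rescale $f$ so that
$$\int\varphi^2\,\mathrm d\mu_0+n=1,\qquad\text{where}\quad n:=\int_Tw^2\,\mathrm d\mu+\int u^2\,\mathrm d\mu .$$
By (7), $n\le C\epsilon\mathcal D+\int u^2\,\mathrm d\mu$. For any probability measure $P$, we have $\int\Phi(g)\,\mathrm dP=\operatorname{Ent}_P(g^2)+\Phi(\|g\|_{L^2(P)})$. Also $\Phi(\sqrt{1-n})\le n$. Hence
$$\operatorname{Ent}_\mu(f^2)\le\int\Phi(f)\,\mathrm d\mu,\qquad\int\Phi(\varphi)\,\mathrm d\mu_0\le\frac2{\alpha_0}\mathcal D_0(\varphi)+n.\tag{16}$$

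*On $T$.* Apply (13) with $t=\varphi$ and $p=w$. Since $\int w\,\mathrm dK_s=0$, the weight $j$ in the linear term can be replaced by $j-1$. By (14),
$$|\Phi'(\varphi)\,w\,(j-1)|\le\Phi(\varphi)(j-1)^2+Cw^2(1+\log_+\varphi^2).$$
Lemma 1 and (15) now give
$$\int_T\Phi(f)\,\mathrm d\mu\le(1+C\delta)\int\Phi(\varphi)\,\mathrm d\mu_0+C\int_Tw^2\Big(\log\frac1\epsilon+\log_+w^2\Big)\mathrm d\mu .$$
By Lemma 3 and (7), the last term is at most $C\epsilon\log(1/\epsilon)\mathcal D\le C\delta\mathcal D$. With (16) and (6), we obtain
$$\int_T\Phi(f)\,\mathrm d\mu\le\frac2{\alpha_0}\mathcal D_{\rm in}+C\delta\mathcal D+C\int u^2\,\mathrm d\mu.\tag{17}$$

*Off $T$.* Here $f-1=u-(1-\bar\varphi)$ with $0<\bar\varphi\le1$. Since $f>0$, the term $\log_+(f-1)^2$ is nonzero only where $1<f-1\le u$. So (14) gives
$$\Phi(f)\le u^2\log_+u^2+Cu^2+C(1-\bar\varphi)^2.$$
Moreover $(1-\bar\varphi)^2\le1-\bar\varphi^2=n+\operatorname{Var}_{\mu_0}(\varphi)$, and $\mu(T^c)\le\epsilon$. Lemma 3, (6) and (8) give
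$$\int_{T^c}\Phi(f)\,\mathrm d\mu\le\int u^2\Big(\frac V\epsilon+C\log\frac1\epsilon\Big)\mathrm d\mu+C\epsilon\mathcal D.\tag{18}$$

Add (17) and (18). Since $V>h$ on the support of $u$, the terms in $u$ total at most $(1+C\delta)\int u^2V/\epsilon\,\mathrm d\mu$. By (5) and (8),
$$\operatorname{Ent}_\mu(f^2)\le\frac2{\alpha_0}\mathcal D_{\rm in}+(1+C\delta)\frac2{\Gamma_\epsilon}(\mathcal D_{\rm out}+C\epsilon\mathcal D)+C\delta\mathcal D .$$
Therefore
$$\alpha_\epsilon^{-1}\le(1+C\delta)\max\{\alpha_0^{-1},\Gamma_\epsilon^{-1}\}+C\delta.\tag{19}$$
This holds for every $k\ge0$. If $k\ge1$, then $\alpha_0<\infty$ and the last term is absorbed into the first. ∎

## Appendix C. Proofs of Results in Section 4

### C.1 Proof of Lemma 4

For a $C^1$ vector field $Y$ and $u\in C^1_c(\mathbb R^d)$, integration by parts gives
$$\int u^2\Big(\frac{Y\cdot\nabla V}\epsilon-\operatorname{div}Y\Big)\mathrm d\mu=2\int u\,\nabla u\cdot Y\,\mathrm d\mu\le\mathcal D(u)+\int u^2|Y|_{A^{-1}}^2\,\mathrm d\mu.\tag{20}$$

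Let $\mathcal M_x$ be the convex set of symmetric matrices with $0\prec M\prec A(x)$. Writing $M=A^{1/2}M'A^{1/2}$ with $0\prec M'\prec I$ shows that
$$M-MA^{-1}M\succ0\ \text{ on }\mathcal M_x,\qquad\sup_{M\in\mathcal M_x}\big(-\operatorname{Tr}(M\nabla^2V(x))\big)=\tau(x).$$
For each $z\in\Sigma$, choose $M_z\in\mathcal M_z$ with $-\operatorname{Tr}(M_z\nabla^2V(z))>W(z)$. Both conditions persist near $z$. Glue finitely many of these matrices, and the matrix $I/(2a)$ on $\mathbb R^d\setminus\Sigma$, by a partition of unity. This gives a smooth field $M(x)\in\mathcal M_x$ that equals $I/(2a)$ outside a ball and satisfies $-\operatorname{Tr}(M\nabla^2V)>W$ on $\Sigma$. By compactness, $M-MA^{-1}M\succeq cI$ everywhere.

Taking $Y=M\nabla V/\epsilon$ in (20) yields
$$\epsilon\,\mathcal D(u)\ge\int u^2\Big(\frac c\epsilon|\nabla V|^2-\operatorname{Tr}(M\nabla^2V)-C|\nabla V|\Big)\mathrm d\mu .$$
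For small $\epsilon$, the bracket is at least $W$ on all of $\overline\Omega$:

- Near $\Sigma$, the last two terms already exceed $W$, by continuity.
- Outside a large ball, the bracket is at least $(c/\epsilon-C)|\nabla V|^2$, by Assumption 2.
- On the remaining compact part of $\overline\Omega$, $|\nabla V|$ is bounded below and the first term dominates. ∎

### C.2 Proof of Proposition 2

Lemma 4 with $W=\gamma<\tau_*$ gives $\liminf\epsilon\Lambda_\epsilon\ge\tau_*$. Under Assumption 3, it also applies to $W=\gamma V/2$ with $\gamma<\alpha_*$, and gives $\liminf\Gamma_\epsilon\ge\alpha_*$.

Conversely, fix $z\in\Sigma\subset\Omega$ and $\phi\in C_c^\infty(\mathbb R^d)$ with $\int\phi^2=1$. Put
$$u(x)=\epsilon^{-d/4}\,\phi\big((x-z)/\sqrt\epsilon\big)\big/\sqrt{\mu(x)}.$$
Then $\int u^2\,\mathrm d\mu=1$, $\int Vu^2\,\mathrm d\mu\to V(z)$, and
$$\epsilon\,\mathcal D(u)\to\int\big|\nabla\phi+\tfrac12\phi\,\nabla^2V(z)\xi\big|_{A(z)}^2\,\mathrm d\xi .$$
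After a linear change of variables, $A(z)=I$ and $\nabla^2V(z)=\operatorname{diag}(\lambda_i)$. For $\phi\propto\exp(-\sum a_i\xi_i^2/4)$, the last integral equals $\sum_i(\lambda_i-a_i)^2/(4a_i)$. As $a_i\downarrow|\lambda_i|$, this tends to $\sum_i\max(-\lambda_i,0)=\tau(z)$.

Approximating these Gaussians by compactly supported functions gives $\limsup\epsilon\Lambda_\epsilon\le\tau(z)$ and $\limsup\Gamma_\epsilon\le2\tau(z)/V(z)$. Minimize over $z$. ∎

## Appendix D. Proof of Theorem 3

(a) If $\tau_*>0$, then $\Lambda_\epsilon\to\infty$ by Proposition 2. Apply Theorem 2.

(b) Proposition 2 gives $\Gamma_\epsilon\to\alpha_*$. If $k\ge1$, apply Theorem 2; when $\alpha_0<\alpha_*$, we have $\min\{\alpha_0,\Gamma_\epsilon\}=\alpha_0$ for small $\epsilon$. If $k=0$, use (11) and (19).

(c) Under $\mu$, the law of $(x-s)/\sqrt\epsilon$ tends to the centered Gaussian with covariance $H(s)^{-1}$. Its Poincaré constant for the matrix $A(s)$ is $\lambda$. The test functions $\phi((x-s)/\sqrt\epsilon)$ therefore give $\limsup\epsilon\rho_\epsilon\le\lambda$. By (11) and Proposition 2, also $\limsup\epsilon\rho_\epsilon\le\tau_*$.

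For the lower bound, assume $\tau_*>0$. Here $\varphi=\bar\varphi$ and $\int_Tw\,\mathrm d\mu=0$. Let $B\subset\{V\le h\}$ be the ball of small radius $t$ about $s$. By (7), $\int_{T\setminus B}w^2\,\mathrm d\mu\le C_t\epsilon^2\mathcal D$. Hence also $(\int_Bw\,\mathrm d\mu)^2\le C_t\epsilon^2\mathcal D$. Apply (T1) on $B$, in linear coordinates where $A(s)=I$. This gives
$$\int_Tw^2\,\mathrm d\mu\le(1+C\omega(t))\frac\epsilon\lambda\,\mathcal D_{\rm in}+C_t\epsilon^2\mathcal D.$$
Insert this in (12), which holds for $k=0$ too. Letting $\epsilon\to0$ and then $t\to0$ gives $\liminf\epsilon\rho_\epsilon\ge\min\{\lambda,\tau_*\}$. ∎

## Appendix E. Proof of Proposition 3

In items 1 and 3, $(R,\theta)$ are polar coordinates on $\mathbb R^2$.

**1.** Let $\eta$ be a smooth cutoff supported in $(\frac12,\frac32)$ and equal to $1$ near $1$. For small $b>0$, take
$$V=(R^2-1)^2+b\,\eta(R)\,|R-1|^{2+\beta}\cos2\theta .$$
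Then $\mu_0$ is uniform on the unit circle, so $\rho_0=\alpha_0=1$. Also $\Sigma=\{0\}$ and $\alpha_*=16$.

Laplace's method in $R$ shows that $\theta$ has density $\frac1{2\pi}\big(1-c\epsilon^{\beta/2}\cos2\theta+o(\epsilon^{\beta/2})\big)$ with $c>0$. It also shows that the conditional mean of $\eta(R)^2R^{-2}$ is $1+o(\sqrt\epsilon)$. So $f=\eta(R)\sin\theta$ has mean zero and satisfies
$$\operatorname{Var}(f)=\tfrac12+\tfrac c4\epsilon^{\beta/2}+o(\epsilon^{\beta/2}),\qquad\mathcal D(f)=\tfrac12-\tfrac c4\epsilon^{\beta/2}+o(\epsilon^{\beta/2}).$$
Taking the ratio proves the claim.

**2.** On $\mathbb R^n\times\mathbb R\times\mathbb R^2$, let
$$V=U(x,y)+\tfrac1{30}+(|z|^2-1)^2,\qquad U=|x|^4+y^2|x|^2+\frac{y^6}6-\frac{y^5}5 .$$
The critical points have $x=0$, $y\in\{0,1\}$ and $|z|\in\{0,1\}$. Those with $y=0$ or $z=0$ are not local minima. The others form the circle $S$, on which the normal Hessian is positive definite. So Assumption 1 holds.

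Next, $|\nabla V|^2\ge c(|x|^6+y^{10}+|z|^6)-C$, while $V$ and $\Delta V$ are $O(1+|x|^4+y^6+|z|^4)$. So Assumptions 2 and 3 hold.

Let $f=\eta(y/\epsilon^{1/5})$, where now $\eta$ is smooth, equals $1$ on $(-\infty,1]$, and vanishes on $[2,\infty)$. On the box $|x|,|y|\le\epsilon^{1/4}$, we have $f=1$ and $U\le C\epsilon$. On the support of $\nabla f$, we have $U\ge\epsilon^{2/5}|x|^2-C\epsilon$. Thus
$$\int f^2e^{-U/\epsilon}\ge c\,\epsilon^{(n+1)/4},\qquad\int|\nabla f|^2e^{-U/\epsilon}\le C\epsilon^{3n/10-1/5}.$$
The variable $z$ factors out, and $\mu(\operatorname{supp}f)\to0$. Hence $\rho_\epsilon\le C\epsilon^{(n-9)/20}$. Take $n$ large.

**3.** Let $V=\big(|R^2-1|-g\big)_+^2$, where $g\ge0$ is smooth, small in $C^1$, and supported in $\{\frac12<R<\frac32\}$. Near the unit circle, let $g$ depend only on $\theta$, vanish on two disjoint closed arcs, and be positive elsewhere.

Then $V$ is locally $C^{1,1}$, $S$ is connected, and $|\nabla V|^2\ge cV$ near $S$. The only other critical point is a nondegenerate maximum at the origin. The set $S$ consists of two regions of positive area joined by the two arcs.

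Take $f$ depending only on $\theta$ near $S$, equal to $0$ on one region and to $1$ on the other, and varying only along the arcs. Then $\operatorname{Var}(f)\ge c$ and $\mathcal D(f)\le C\sqrt\epsilon$.

**4.** If Assumption 3 fails for every $\nu>0$, there are points $x_i\to\infty$ with $|\nabla V(x_i)|^2=o(V(x_i))$. Fix $\epsilon$, and let $u_i=\phi(\cdot-x_i)/\sqrt\mu$ with $\phi\in C_c^\infty$ and $\int\phi^2=1$. Since the Hessian is bounded,
$$\mathcal D(u_i)\le C_\epsilon\big(1+|\nabla V(x_i)|^2\big),\qquad\int Vu_i^2\,\mathrm d\mu=(1+o(1))V(x_i).$$
So $\Gamma_\epsilon=0$, and (11) gives $\alpha_\epsilon=0$. ∎
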